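\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\br}{\bar\rho}
\newcommand{\vr}{\varrho}
\newcommand{\Ek}{E_{\mathrm{kin}}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\jap}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Convergence of Smoothed Particle Hydrodynamics for the Free Boundary Euler Equations and the Incompressible Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
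\maketitle

\begin{abstract}
We prove that smoothed particle hydrodynamics (SPH) converges, with a rate, to smooth solutions of the free boundary Euler equations that have positive pressure and satisfy the Taylor sign condition. For a polytropic gas in physical vacuum we treat the standard Hamiltonian scheme and every exponent $\gamma>1$. We only need the smoothing length, and the ratio of the particle spacing to the smoothing length, to tend to zero. For a liquid the scheme also contains a cohesive pair force, whose relative strength is fixed but arbitrary. In that case the estimate is uniform in the sound speed, and weakly compressible SPH converges to incompressible free surface flow. The flows may have vorticity. The kernels are compactly supported and satisfy a condition on their Fourier transform. The proof uses a modulated energy that, like the energy of Lindblad and Luo, is built on the enthalpy.
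\end{abstract}
\tableofcontents

\section{Introduction}
A barotropic fluid surrounded by vacuum is governed by
\begin{equation}\label{E}
\begin{cases}
D_tv=-\rho^{-1}\p p,\quad D_t\rho+\rho\di v=0&\text{in }\DD,\\
p=0,\quad D_t\text{ is tangent to }\p\DD&\text{on }\p\DD.
\end{cases}
\end{equation}
Here $D_t=\p_t+v\cdot\p$ and $\DD=\bigcup_{0\le t\le T}\{t\}\times\DD_t$, and the closure of $\DD_t\subset\RR^n$, $n\ge2$, is diffeomorphic to a closed ball. We write the pressure as $p=\rho^2u'(\rho)$, where $u$ is the specific internal energy.

SPH replaces the fluid by particles with masses $m_i$ and positions $X_i(t)$. Given a kernel $K$ and a smoothing length $\eps$, set $K_\eps=\eps^{-n}K(\cdot/\eps)$ and
\[
\mu=\sum_im_i\delta_{X_i},\qquad \vr=K_\eps*\mu,\qquad \vr_i=\vr(X_i).
\]
The particles move according to
\begin{equation}\label{SPH}
\ddot X_i=-\sum_jm_j\Big(\frac{p(\vr_i)}{\vr_i^2}+\frac{p(\vr_j)}{\vr_j^2}\Big)\p K_\eps(X_i-X_j)-2b\sum_jm_j\,\p J_\eps(X_i-X_j),
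\end{equation}
where $J=K-K*K$. The standard scheme is the case $b=0$. We consider two kinds of fluid.
\begin{itemize}
\item[(G)] \emph{A gas.} Here $p=\rho^\gamma$, $u=\rho^{\gamma-1}/(\gamma-1)$ with $\gamma>1$, and $b=0$.
\item[(L)] \emph{A liquid.} Here $u=\kk u_0$ and $b=\kk b_0$, where $\kk\ge1$ and $b_0>0$. We assume that $u_0$ is smooth on $[0,\infty)$ and that, for some $q\ge0$,
\begin{equation}\label{u0}
u_0(1)=u_0'(1)=0,\qquad u_0''\approx(1+\rho)^q,\qquad |u_0'''|\lesssim(1+\rho)^{q-1}.
\end{equation}
\end{itemize}
In case (L) the sound speed is of order $\sqrt\kk$. Examples are $u_0=(\rho-1)^2$, and the Tait law $p=\kk(\rho^7-1)$ with $u_0$ continued in a uniformly convex way to $\rho<1/2$. Since $\int J=0$, the pair force does not change the equation of state. It combines a repulsion with an attraction of longer range, as in the liquid drop schemes of Nugent and Posch \cite{NP} and Warren \cite{W}.

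We take $K=k*k$, where $k\ge0$ is even and supported in the unit ball, $\int k=1$, and for some $s>n+1$
\begin{equation}\label{K}
\hat k(\xi)\approx\jap{\xi}^{-s},\qquad|\p\hat k(\xi)|\lesssim\jap{\xi}^{-s-1}.
\end{equation}
An example, with $s=n+3$, is a constant multiple of $(1+|x|)e^{-|x|}(\omega_0*\omega_0)(x)$, where $\omega_0\ge0$ is a nonzero radial function in $C_c^\infty(B_{1/2})$. Its Fourier transform is a multiple of $\jap{\xi}^{-n-3}*\hat\omega_0^2$, so \eqref{K} holds. By \eqref{K} we have $k\in C^1$, $K\in C^2$ and $k(0),K(0)>0$. Since $\vr_i\ge m_iK_\eps(0)$, the right side of \eqref{SPH} is bounded and Lipschitz, and solutions are global.

\subsection{Enthalpy form}
Let $h=u+\rho u'$ be the enthalpy and let $\rho(h)$, $h\ge0$, be its inverse function. Thus $\rho(0)=0$ for a gas and $\rho(0)=1$ for a liquid. The system \eqref{E} becomes
\begin{equation}\label{EE}
D_tv=-\p h,\qquad D_th+p'(\rho(h))\di v=0\quad\text{in }\DD,\qquad h=0\quad\text{on }\p\DD,
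\end{equation}
with $D_t$ tangent to $\p\DD$. For an incompressible liquid, $\rho=1$, $h$ is the pressure, and
\begin{equation}\label{IE}
D_tv=-\p h,\qquad\di v=0\quad\text{in }\DD,\qquad h=0\quad\text{on }\p\DD.
\end{equation}
A solution is called \emph{smooth} if $\p\DD$ is smooth and $v,h$ are smooth up to $\p\DD$. With $N$ the outer normal, we always assume
\begin{equation}\label{sign}
h>0\quad\text{in }\DD_t,\qquad\nabla_Nh<0\quad\text{on }\p\DD_t,\qquad 0\le t\le T.
\end{equation}
The second inequality is the Taylor sign condition, which for a gas is the physical vacuum condition. For irrotational solutions of \eqref{IE} with $\p v\not\equiv0$ at each time, \eqref{sign} follows from $-\Delta h=|\p v|^2$ and Hopf's lemma.

\subsection{History and background}
The energy method for \eqref{IE} goes back to Christodoulou and Lindblad \cite{CL}. Local existence for liquids is due to Lindblad \cite{L1,L2}; see \cite{LZ1,LZ2} for recent results. For gases see Coutand and Shkoller \cite{CS}, Jang and Masmoudi \cite{JM}, and Ifrim and Tataru \cite{IT}. Lindblad and Luo \cite{LL} regarded the density as a function of the enthalpy, obtained estimates independent of the sound speed, and deduced the incompressible limit with a free surface.

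SPH was introduced by Lucy \cite{Lu} and by Gingold and Monaghan \cite{GM} to simulate stars. Monaghan \cite{M} applied it to water, using a slightly compressible equation of state. Free boundaries have therefore always been among its main uses. Its convergence is listed first among the grand challenges of the subject in \cite{V}.

The closest earlier results are those of Oelschl\"ager \cite{O} and of Franz and Wendland \cite{FW1,FW2}. They let $\eps\to0$ together with the particle spacing, for kernels with a convolution root, and they treat smooth solutions in the whole space with the quadratic pressure law. For that law the potential energy is a quadratic form in $\mu$. Other pressure laws were studied by Di Lisio, Grenier and Pulvirenti \cite{DGP} and by Evers et al.\ \cite{EZ}, who take the number of particles to infinity at fixed $\eps$. Gallou\"et, M\'erigot and Natale \cite{GaM,GMN} proved convergence in a fixed domain for different particle schemes, based on optimal transport. To our knowledge, convergence of SPH in the joint limit was known neither for a free surface nor for a gas with $\gamma\ne2$.

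We use the modulated energy method of Dafermos \cite{D} and Brenier \cite{B}, which was applied to particles in \cite{O,GaM,GMN,S}. Energies that penalize mass outside the support of the limit appear in Rosenzweig and Serfaty \cite{RS}. The use of Jensen's inequality in Proposition \ref{coer} comes from Carrillo, Craig and Patacchini \cite{CCP}.

\subsection{Energy conservation and the modulated energy}
The system \eqref{SPH} is Newton's law $m_i\ddot X_i=-\p_{X_i}U$ for
\begin{equation}\label{U}
U=\int u(\vr)\,d\mu+b\JJ,\qquad\JJ=\int J_\eps*\mu\,d\mu,
\end{equation}
so it conserves $\frac12\sum m_i|\dot X_i|^2+U$. To compare particles and fluid we extend $v$ and $h$ to $\RR^n$, with $h<0$ outside the fluid (Lemma \ref{ext}). Let $h_\pm=\max(\pm h,0)$ and
\[
\br=\rho(h_+),\qquad P=p(\br),\qquad w_i=\dot X_i-v(t,X_i),\qquad\Ek=\tfrac12\sum_im_i|w_i|^2.
\]
Here $\rho(\cdot)$ and $p(\cdot)$ always refer to the equation of state used in the scheme, also when $(v,h)$ solves \eqref{IE}. For a weight $a$ put
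\begin{equation}\label{defE}
F[a]=\int a\,(u(\vr)-h)\,d\mu+\int aP\,dx,\qquad\text{and let}\qquad E=\Ek+F[1]+b\JJ.
\end{equation}
The energy $E$ involves the Euler solution only through $v$ and $h$, which is the point of view of \cite{LL}. If the surface of a liquid is displaced by a small height $\eta$, then to leading order the terms $-\int h\,d\mu+\int P\,dx$ change by $\frac12\int_{\p\DD_t}|\nabla_Nh|\eta^2$. This is the lowest order analogue of the boundary energy in \cite{CL,LL}.

\subsection{The main results}
Divide $\DD_0$ into finitely many sets $\Omega_i$ of positive measure and diameter at most $\delta$, and pick any $y_i\in\Omega_i$. With $\rho_0$ the initial density, let
\begin{equation}\label{data}
m_i=\int_{\Omega_i}\rho_0\,dx,\qquad X_i(0)=y_i,\qquad\dot X_i(0)=v(0,y_i).
\end{equation}
Let $Y_i(t)$ be the fluid trajectory that starts at $y_i$, and define
\[
\Err=\sup_{0\le t\le T}\sum_im_i\big(|X_i-Y_i|^2+|\dot X_i-\dot Y_i|^2\big).
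\]
In the following theorems $0<\delta\le\eps\le\eps_0$. The constants $\eps_0>0$ and $C$ depend on the Euler solution, on $T$ and $k$, and on $\gamma$ or $(u_0,b_0)$. They do not depend on $\eps$, $\delta$ or the partition.

\begin{thm}\label{T1}
In case (G), let $(v,h)$ be a smooth solution of \eqref{EE} satisfying \eqref{sign}. Then
\[
\Err\le C\Big(\eps^\beta+\frac\delta\eps\Big),\qquad\text{where }\beta=1\text{ if }\gamma\le2,\quad\beta=\frac{\gamma-2}{\gamma-1}\text{ if }\gamma>2.
\]
\end{thm}

\begin{thm}\label{T2}
In case (L), fix $\kk$ and let $(v,h)$ be a smooth solution of \eqref{EE} satisfying \eqref{sign}. Then $\Err\le C(\eps+\delta^2/\eps^2)$, where $C$ may depend on $\kk$.
\end{thm}

\begin{thm}\label{T3}
In case (L), let $(v,h)$ be a smooth solution of the incompressible equations \eqref{IE} satisfying \eqref{sign}. Then, with $\eps_0$ and $C$ independent of $\kk\ge1$,
\[
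\Err\le C\Big(\kk\eps+\kk\frac{\delta^2}{\eps^2}+\frac1\kk\Big).
\]
\end{thm}

\begin{rmk}
The choice $\eps=\delta^{2/3}$, $\kk=\eps^{-1/2}$ in Theorem \ref{T3} gives $\Err\le C\delta^{1/3}$. For $u_0=(\rho-1)^2$, the energy $U$ is, up to a constant, a sum of two-body and three-body potentials of finite range. The theorem then derives the motion of an incompressible drop from Newton's equations, for as long as that motion is smooth and satisfies \eqref{sign}.
\end{rmk}

\begin{rmk}
The theorems do not cover a liquid with $b_0=0$, or kernels such as the cubic spline that violate our assumptions. We also do not consider solid walls, variable smoothing lengths or time discretization. Artificial viscosity is treated at the end of Section \ref{s6}.
\end{rmk}

\subsection{Outline of the proof of the energy estimate}
The time derivative of $E$ contains the work of the discrete stress against $\p v$. The isotropic part of this work cancels to first order by the second equation in \eqref{EE}. Near the surface we use that $D_th=0$ there, so that $|D_th|\lesssim|h|$ by the Taylor sign condition. As in \cite{LL}, this is where a bound on $\p D_th$ is needed.

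The remaining part has no counterpart in the continuum equations. It has the form
\[
\int u'(\vr)\,\p v\,(\Theta_\eps*\mu)\,d\mu,\qquad\int\Theta\,dx=0,
\]
and measures the anisotropy of the particles at scale $\eps$. We must bound it by $E$, although $\mu$ is atomic and $u'$ may be singular at vacuum. For a gas this follows from a local inequality that is homogeneous in the density, and is therefore uniform up to the vacuum (Lemma \ref{local}). For a liquid it follows from the pair energy $\JJ$ (Lemma \ref{pair}).

Section \ref{s2} computes $dE/dt$ and Section \ref{s3} contains the estimates at scale $\eps$. The energy estimates are proved in Sections \ref{s4} and \ref{s5}, and the theorems follow in Sections \ref{s6} and \ref{s7}.

\section{Extension to the exterior and the time derivative of the energy}\label{s2}

\begin{lem}\label{ext}
A smooth solution satisfying \eqref{sign} has a smooth extension to $[0,T]\times\RR^n$ with $h<0$ outside $\overline{\DD_t}$, with $v=0$ and $h=-1$ for large $|x|$, and with
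\begin{equation}\label{ext1}
|D_th|\lesssim|h|,\qquad|D_tv+\p h|\lesssim h_-.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] for a gas, $|D_th+(\gamma-1)h\di v|\lesssim h_-$;
\item[(ii)] for a compressible liquid, $|\di v|\lesssim h_-$ outside $\DD_t$;
\item[(iii)] for an incompressible liquid, we can arrange that $\di v=0$ in $\RR^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be the distance to $\p\DD_t$. By \eqref{sign}, any smooth extension of $h$ satisfies $h\le-cd$ in a thin outer collar. Gluing it to $-1$ with a cutoff, we obtain $|h|\approx\min(d,1)$ everywhere. Extend $v$ smoothly with compact support.

The functions on the left in \eqref{ext1}, (i) and (ii) are bounded and Lipschitz. By \eqref{EE} or \eqref{IE} they vanish on $\p\DD_t$, so they are $O(|h|)$. The functions $D_tv+\p h$ and $D_th+(\gamma-1)h\di v$ also vanish inside, the latter because $p'=(\gamma-1)h$ for a gas.

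For (iii), the $(n-1)$-form $\iota_vdx$ is closed in $\DD_t$. Pull it back to the ball by Lagrangian coordinates and apply Poincar\'e's homotopy formula. This gives a primitive that is smooth in $(t,x)$. Extend the primitive with compact support and take its differential.
\end{proof}

We introduce the kernels
\[
\Theta^{ll'}=\p_{l'}(z_lK),\qquad\theta^{ll'}=\p_{l'}(z_lk),\qquad\Xi^{ll'}=z_l\p_{l'}J,
\]
and we write $S\Theta$ and $S\Xi$ for their contractions with $S_{ll'}=\p_lv_{l'}$. Since $z_lK=2(z_lk)*k$, we have $\Theta=2\theta*k$. From \eqref{K} and $\p\hat k(0)=0$ we get
\begin{equation}\label{theta}
|\hat\theta|\lesssim\min(|\xi|^2,1)\jap{\xi}^{-s},\qquad|\hat\Theta|+|\hat\Xi|\lesssim\min(|\xi|^2,1)\hat K.
\end{equation}
Let $M(x)=\eps^{-n}\mu(B(x,4\eps))$.

\begin{lem}\label{dE}
We have
\begin{equation}\label{dEdt}
\frac{dE}{dt}=I+R+R_J+O\Big(\Ek+\int h_-\,d\mu+\eps\int(|u'(\vr)|+b)M\,d\mu\Big),
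\end{equation}
where
\begin{gather*}
I=-\int\vr u'(\vr)\di v\,d\mu-\int D_th\,d\mu+\int_{\DD_t}(\br D_th+P\di v)\,dx,\\
R=\int u'(\vr)\,S\,\Theta_\eps*\mu\,d\mu,\qquad R_J=b\int S\,\Xi_\eps*\mu\,d\mu.
\end{gather*}
\end{lem}

\begin{proof}
Along the $i$-th particle, $\dot w_i=\ddot X_i-D_tv-w_i\cdot\p v$ and $\frac{d}{dt}h(t,X_i)=D_th+w_i\cdot\p h$. As a function of $h$, $P$ has derivative $\br$ for $h>0$ and vanishes for $h\le0$. Hence
\[
\frac d{dt}\int P\,dx=\int_{\DD_t}\br\,\p_th\,dx=\int_{\DD_t}(\br D_th+P\di v)\,dx.
\]
By Newton's law,
\[
\frac{dE}{dt}=-\sum_im_iw_i\cdot(w_i\cdot\p v+D_tv+\p h)(X_i)+\sum_iv(X_i)\cdot\p_{X_i}U-\int D_th\,d\mu+\frac d{dt}\int P\,dx.
\]
The first sum is $O(\Ek+\int h_-d\mu)$ by \eqref{ext1}. The second sum equals $\int(u'(\vr)\Lambda_K+b\Lambda_J)\,d\mu$, where
\[
\Lambda_K(x)=\int(v(x)-v(y))\cdot\p K_\eps(x-y)\,d\mu(y)
\]
and $\Lambda_J$ is defined in the same way. Taylor expansion of $v$ at $x$ gives
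\[
\Lambda_K=-\vr\di v+S\,\Theta_\eps*\mu+O(\eps M),\qquad\Lambda_J=S\,\Xi_\eps*\mu+O(\eps M).\qedhere
\]
\end{proof}

\section{Estimates for the smoothed density}\label{s3}
Put $f=k_\eps*\mu$, so that $\vr=k_\eps*f$. For a function $\phi$ of one variable we write
\[
\phi(r|c)=\phi(r)-\phi(c)-\phi'(c)(r-c).
\]

\subsection{Local masses}
Choose $\lambda>0$ so that $k$ and $K$ are bounded below on the ball of radius $\sqrt n\lambda$, and tile $\RR^n$ by cubes $Q$ of side $\lambda\eps$. Let $m_Q=\mu(Q)/|Q|$. Let $M_Q$ be the sum of $m_{Q'}$ over the cubes $Q'$ within distance $4\eps$ of $Q$, which we call its neighbours. Their number is bounded. On $Q$ we have
\begin{equation}\label{cubes}
m_Q\lesssim f\lesssim M_Q,\qquad m_Q\lesssim\vr\lesssim M_Q,\qquad|\Theta_\eps*\mu|\lesssim M\lesssim M_Q.
\end{equation}
It follows that for $r\ge1$
\begin{equation}\label{equiv}
\sum_Q|Q|M_Q^r\approx\sum_Q|Q|m_Q^r\approx\int f^r\,dx\approx\int\vr^{r-1}\,d\mu.
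\end{equation}
For every $\gamma>1$ we also have
\begin{equation}\label{crude}
\int_Q\vr^{\gamma-2}M\,d\mu\lesssim|Q|M_Q^\gamma.
\end{equation}
To see this, use the lower bound for $\vr$ in \eqref{cubes} if $\gamma<2$, and the upper bound otherwise.

\subsection{Commutators}
\begin{lem}\label{comm}
Let $a$ be bounded and H\"older continuous with exponent $\alpha\in(0,1]$. Then
\begin{equation}\label{comm1}
|k_\eps*(a\mu)-af|\lesssim\eps^\alpha f,\qquad\int a\,d\mu=\int af\,dx+O(\eps^\alpha).
\end{equation}
If also $a$ has compact support and $a\br$ is Lipschitz, then
\begin{equation}\label{comm2}
\int a(\vr-2\br)\,d\mu+\int a\br^2\,dx=\int a(f-\br)^2\,dx+O\big(\eps^\alpha(1+\|f\|_{L^2}^2)\big).
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $k\ge0$ has compact support, and the second is its integral. For \eqref{comm2}, write $\int a\vr\,d\mu=\int f\,k_\eps*(a\mu)\,dx$ and apply \eqref{comm1} to $a$ and to $a\br$.
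\end{proof}

For a liquid, or a gas with $\gamma>2$, the function $u$ is convex and we set $\sigma=u'(\br)\ge0$. This weight vanishes outside $\DD_t$. Since $h_+=u(\br)+\sigma\br$ and $P=\sigma\br^2$,
\[
u(\vr)-h=u(\vr|\br)+h_-+\sigma(\vr-2\br).
\]
For a gas, $\sigma$ is a multiple of $h_+^\beta$ and $\sigma\br$ is a multiple of $h_+$. For a liquid we put $\beta=1$. In that case \eqref{u0} gives $dh/d\rho\approx\kk$ on bounded subsets of $[1,\infty)$. Hence
\begin{equation}\label{sigma}
\sigma\approx\kk(\br-1)\approx h_+,
\end{equation}
and $\sigma$ and $\br$ are Lipschitz, with constants independent of $\kk$. In both cases \eqref{comm2} shows that, for bounded Lipschitz $a$,
\begin{equation}\label{convex}
F[a]=\int a\big(u(\vr|\br)+h_-\big)\,d\mu+\int a\sigma(f-\br)^2\,dx+O\big(\eps^\beta(1+\|f\|_{L^2}^2)\big).
\end{equation}

\subsection{Estimate for the anisotropic stress}
Let $W(r)=r^\gamma/(\gamma-1)$, so that $W(r|c)\approx(r-c)^2(r+c)^{\gamma-2}$. Let $\omega(x)=\jap{x}^{-n-2}$.

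\begin{lem}\label{local}
Let $\eps=1$, $\gamma>1$ and $\varphi\in C_c^\infty(B_1)$. For every finite measure $\mu\ge0$ and every constant $c\ge0$,
\begin{equation}\label{loc}
\Big|\int\varphi\,\vr^{\gamma-2}\,\Theta*\mu\,d\mu-c^{\gamma-1}\int\varphi\,\Theta*\mu\,dx\Big|\lesssim\Gamma:=\int\omega\,W(f|c)\,dx.
\end{equation}
The constant depends only on $k$, $\gamma$ and finitely many derivatives of $\varphi$.
\end{lem}

\begin{proof}
Both sides are homogeneous of degree $\gamma$ in $(\mu,c)$, so we may assume $c\in\{0,1\}$. By \eqref{crude}, the left side is $\lesssim\mu(B_L)^\gamma+c^{\gamma-1}\mu(B_L)$ for a fixed $L$. Since $\mu(B_L)\le\int_{B_{L+1}}f$ and $f^\gamma\lesssim W(f|c)+c^\gamma$, it is $\lesssim\Gamma+c^\gamma$. It therefore suffices to treat $c=1$ and $\Gamma\le\Gamma_0$, where $\Gamma_0$ is a small constant.

Put $g=f-1$ and $\Gamma_y=\int_{B(y,3)}W(f|1)\,dx\lesssim\jap{y}^{n+2}\Gamma$. On $B(y,1)$ we have
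\[
f\lesssim\mu(B(y,2))\le\int_{B(y,3)}f\,dx\lesssim1+\Gamma_y.
\]
Since $g^2\lesssim(1+f)W(f|1)$, this gives
\begin{equation}\label{gloc}
\|g\|_{L^2(B(y,1))}\lesssim\Gamma_y^{1/2}+\Gamma_y\lesssim\jap{y}^{n+2}\Gamma^{1/2}.
\end{equation}
Now $\vr-1=k*g$, and $\Theta*\mu=2\theta*g$ because $\int\theta=0$. By \eqref{gloc} both are $O(\Gamma^{1/2})$ on $B_1$. If $\Gamma_0$ is small, then also $\vr^{\gamma-2}=1+O(\Gamma^{1/2})$ on $B_1$, and $\mu(B_1)\lesssim1$. The expression inside the absolute value in \eqref{loc} is thus
\[
\int\psi\,d\mu-\int\psi\,dx+O(\Gamma),\qquad\psi=2\varphi\,\theta*(g\mathbf 1_{B_2}).
\]
The function $\psi$ is supported in $B_1$, and $\|\psi\|_{H^s}\lesssim\Gamma^{1/2}$ by \eqref{theta} and \eqref{gloc}.

Define $\zeta$ by $\hat\zeta=\hat\psi/\hat k$. Since $k$ has compact support, every derivative of $\hat k$ is the convolution of $\hat k$ with a Schwartz function. So all derivatives of $\hat k$ are $O(\jap{\xi}^{-s})$, and all derivatives of $1/\hat k$ are $O(\jap{\xi}^{s})$. By Plancherel's theorem,
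\[
\|\jap{x}^{2n+3}\zeta\|_{L^2}\lesssim\|\psi\|_{H^s}\lesssim\Gamma^{1/2}.
\]
Since $\psi=k*\zeta$ and $k$ is even, $\int\psi\,d\mu-\int\psi\,dx=\int\zeta g\,dx$. Finally, by \eqref{gloc},
\[
\Big|\int\zeta g\,dx\Big|\lesssim\int\|\zeta\|_{L^2(B(y,1))}\|g\|_{L^2(B(y,1))}\,dy\lesssim\Gamma\int\jap{y}^{-n-1}\,dy\lesssim\Gamma.\qedhere
\]
\end{proof}

\subsection{Estimates in terms of the pair energy}
Define a seminorm by
\begin{equation}\label{semi}
[\phi]^2=\frac1{(2\pi)^n}\int(1-\hat K(\eps\xi))|\hat\phi|^2\,d\xi=\frac12\iint K_\eps(x-y)|\phi(x)-\phi(y)|^2\,dx\,dy.
\end{equation}
Then $\JJ=[f]^2\ge0$ and $[\phi]\le\|\phi\|_{L^2}$. Since $1-\hat K=\int(1-\cos z\cdot\xi)K(z)\,dz$ and $K(0)>0$, we have $1-\hat K\approx\min(|\xi|^2,1)$.

\begin{lem}\label{pair}
For bounded Lipschitz $a$,
\begin{gather}
\Big|\int a\,\Theta_\eps*\mu\,d\mu\Big|+\Big|\int a\,\Xi_\eps*\mu\,d\mu\Big|\lesssim\JJ+\eps^2\|f\|_{L^2}^2,\label{pair1}\\
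\sum_Q|Q|\sup_Q|\Theta_\eps*\mu|^2\lesssim\JJ.\label{pair2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{theta}, $|\hat\Theta|+|\hat\Xi|\lesssim\hat k^2(1-\hat K)$. So the left side of \eqref{pair1} is $\lesssim[f]\,[k_\eps*(a\mu)]$, by the Plancherel and Cauchy--Schwarz inequalities. By \eqref{comm1} and the second formula in \eqref{semi},
\[
[k_\eps*(a\mu)]\le[af]+C\eps\|f\|_{L^2}\lesssim[f]+\eps\|f\|_{L^2}.
\]
This proves \eqref{pair1}. For \eqref{pair2}, apply Sobolev's inequality on each cube with $n$ derivatives. Since $n\le s$, the sum is $\lesssim\int\jap{\eps\xi}^{2s}|\hat\Theta(\eps\xi)|^2|\hat\mu|^2\,d\xi$. It remains to note that $\jap{\xi}^{2s}|\hat\Theta|^2\lesssim\hat K(1-\hat K)$.
\end{proof}

\section{Energy estimates for a gas}\label{s4}
We assume (G). Here $P$ is the Legendre transform of $W$, evaluated at $h$. We set
\[
G(r,h)=W(r)-rh+P(h)=W(r|\rho(h_+))+rh_-\ge0,\qquad\mathcal G=\int G(f,h)\,dx.
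\]
Note that $\|f\|_{L^\gamma}^\gamma\lesssim1+\mathcal G$, and that $\int h_-\,d\mu\le\mathcal G+C\eps$ by \eqref{comm1}.

\subsection{Lower bound for the energy}
\begin{prop}\label{coer}
If $a\ge1$ is bounded and Lipschitz and $\eps$ is small, then $F[a]\ge c\,\mathcal G-C\eps^\beta$.
\end{prop}

\begin{proof}
It suffices to prove this with the error $C\eps^\beta(1+\|f\|_{L^\gamma}^\gamma)$, since the extra term can then be absorbed.

\emph{The case $\gamma\le2$.} Since $u$ is concave, $u(\vr)=u(k_\eps*f)\ge k_\eps*u(f)$. By \eqref{comm1},
\[
\int a\,u(\vr)\,d\mu\ge\int u(f)\,k_\eps*(a\mu)\,dx\ge\int aW(f)\,dx-C\eps\|f\|_{L^\gamma}^\gamma.
\]
Also $\int ah\,d\mu=\int ahf\,dx+O(\eps)$, and the claim follows.

\emph{The case $\gamma>2$.} We use \eqref{convex}, noting that $\|f\|_{L^2}^2\lesssim1+\|f\|_{L^\gamma}^\gamma$. The term $\int h_-f\,dx$ in $\mathcal G$ is controlled by $\int h_-\,d\mu+C\eps$. Let $A$ be a large constant. Where $f\le A\br$ we have $W(f|\br)\lesssim\sigma(f-\br)^2$, and elsewhere $W(f|\br)\lesssim f^\gamma$. So it remains to bound the integral of $f^\gamma$ over $\{f>A\br\}$.

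Put $\eps'=\eps^{1/(\gamma-1)}$. The set $\{f\le A\eps'\}$ contributes $O(\eps)$, because $\int f\,dx$ is the total mass. Suppose that $f(x)>A\max(\br(x),\eps')$. By \eqref{cubes}, some neighbour $Q$ of the cube containing $x$ has $m_Q\gtrsim f(x)$. On $Q$ we have $\br\le\br(x)+C\eps'$ and $\vr\gtrsim m_Q$. If $A$ is large, then $\vr\ge2\br$ on $Q$, and so
\[
\int_Qu(\vr|\br)\,d\mu\gtrsim|Q|m_Q^\gamma\gtrsim|Q|f(x)^\gamma.
\]
Each $Q$ arises in this way from a set of points $x$ of measure $O(|Q|)$. Hence these points contribute at most $C\int u(\vr|\br)\,d\mu$.
\end{proof}

\subsection{Bounds for $I$ and $R$}
For a gas, $\vr u'(\vr)=(\gamma-1)u(\vr)$ and $(\gamma-1)\br h=\gamma P$. By Lemma \ref{ext}(i),
\[
I=-(\gamma-1)F[\di v]+O\Big(\int h_-\,d\mu\Big).
\]
Let $C_0=1+\|\di v\|_{L^\infty}$. Then $-F[\di v]=C_0F[1]-F[C_0+\di v]$. Applying Proposition \ref{coer} to the last term gives
\begin{equation}\label{Igas}
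I\le(\gamma-1)C_0F[1]+C(\mathcal G+\eps^\beta).
\end{equation}

\begin{prop}\label{Rgas}
We have $|R|\lesssim\mathcal G+\eps$.
\end{prop}

\begin{proof}
Fix an even $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$. For $y\in\RR^n$ put $\varphi_y(x)=S(x)\chi((x-y)/\eps)$. In the variable $(x-y)/\eps$, every derivative of $\varphi_y$ is bounded uniformly in $y$ and $\eps$. Lemma \ref{local}, rescaled and with $c=\br(y)$, gives
\[
\Big|\int\varphi_y\vr^{\gamma-2}\,\Theta_\eps*\mu\,d\mu-\br(y)^{\gamma-1}\!\int\varphi_y\,\Theta_\eps*\mu\,dx\Big|\lesssim\int\omega\Big(\frac{x-y}\eps\Big)W(f(x)|\br(y))\,dx.
\]
Integrating against $\eps^{-n}dy$, we obtain
\[
\Big|R-\int S\,(\chi_\eps*\br^{\gamma-1})\,\Theta_\eps*\mu\,dx\Big|\lesssim\iint\omega_\eps(x-y)\,W(f(x)|\br(y))\,dx\,dy.
\]
The function $\br^{\gamma-1}$ is a multiple of $h_+$, so it is Lipschitz. Since $\int\Theta=0$, the integral on the left is $O(\eps)$. On the right we use
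\[
W(f(x)|\br(y))\le G(f(x),h(y))\le G(f(x),h(x))+f(x)|h(x)-h(y)|+|P(x)-P(y)|.
\]
The functions $h$ and $P$ are Lipschitz, $P$ has compact support, and $\int|z|\omega(z)\,dz<\infty$. The right side is therefore $\lesssim\mathcal G+\eps$.
\end{proof}

\subsection{The energy estimate}
\begin{thm}\label{gasest}
For small $\eps$ and $0\le t\le T$, we have $\Ek(t)+\mathcal G(t)\lesssim\max(E(0),0)+\eps^\beta$.
\end{thm}

\begin{proof}
By Proposition \ref{coer} there is a constant $C_1$ such that $\tilde E=E+C_1\eps^\beta$ satisfies $\tilde E\gtrsim\Ek+\mathcal G+\eps^\beta$. Also $F[1]\le\tilde E$. By \eqref{crude} and \eqref{equiv}, the last error term in \eqref{dEdt} is $\lesssim\eps(1+\mathcal G)$. Since $R_J=0$, \eqref{Igas} and Proposition \ref{Rgas} give $d\tilde E/dt\le C\tilde E$. Now apply Gronwall's lemma.
\end{proof}

\section{Energy estimates for a liquid}\label{s5}
We assume (L), and let $(v,h)$ be the extension of a solution of \eqref{EE} or of \eqref{IE}. The constants in this section depend on bounds for $v$ and $h$ and on \eqref{ext1}, but not otherwise on $\kk$. Define
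\[
\EE=\Ek+b\JJ+\kk\int u_0(\vr|\br)\,d\mu+\int h_-\,d\mu+\int\sigma(f-\br)^2\,dx.
\]
By \eqref{u0}, and because $\br$ is bounded,
\begin{equation}\label{urel}
u_0(\vr|\br)\approx(\vr-\br)^2(1+\vr)^q,\qquad|u_0'(\vr)-u_0'(\br)|\lesssim|\vr-\br|(1+\vr)^q.
\end{equation}
Let $\AAA=1+\|f\|_{L^{q+3}}^{q+3}$. Then $\|f\|_{L^2}^2\lesssim\AAA$, and $\AAA\lesssim1+\EE/\kk$ by \eqref{equiv}. So \eqref{convex} gives
\begin{equation}\label{EEE}
|E-\EE|\lesssim\eps(1+\EE).
\end{equation}
We write $D_th_+=\mathbf 1_{\{h>0\}}D_th$. This function is Lipschitz, because $D_th=0$ on $\p\DD$.

\begin{thm}\label{liqest}
Let $Z=D_th_++p'(\br)\di v$. Then
\[
\Big|\frac{dE}{dt}\Big|\lesssim\EE+\kk\eps+\frac1\kk\int Z^2\,d\mu.
\]
\end{thm}

By \eqref{cubes} and \eqref{equiv}, the last error term in \eqref{dEdt} is $\lesssim\kk\eps\AAA\lesssim\kk\eps+\EE$. By \eqref{pair1}, $|R_J|\lesssim\EE+\kk\eps$. To prove the theorem it remains to estimate $R$ and $I$.

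\subsection{Bounds for $R$}
We split
\[
R=\int\sigma S\,\Theta_\eps*\mu\,d\mu+\kk\int\big(u_0'(\vr)-u_0'(\br)\big)S\,\Theta_\eps*\mu\,d\mu.
\]
The first term is $\lesssim\EE+\eps$ by \eqref{pair1}. We estimate the second term cube by cube. Let $A$ be a large constant.

On cubes with $M_Q\le A$, both $\vr$ and $m_Q$ are bounded. By \eqref{urel} and \eqref{pair2}, their total contribution is at most
\[
C\kk\int(\vr-\br)^2\,d\mu+C\kk\sum_Q|Q|\sup_Q|\Theta_\eps*\mu|^2\lesssim\EE.
\]

A cube with $M_Q>A$ contributes at most $C\kk|Q|M_Q^{q+3}$. It has a neighbour $Q'$ with $m_{Q'}\gtrsim M_Q$. If $A$ is large, then $\vr\ge2\sup\br$ on $Q'$, and so
\[
\int_{Q'}u_0(\vr|\br)\,d\mu\gtrsim|Q|M_Q^{q+3}.
\]
Each $Q'$ is used a bounded number of times. Hence $|R|\lesssim\EE+\eps$.

\subsection{Bounds for $I$}
Let $\pi(r)=ru'(r)$. By \eqref{u0} we have $|\pi''(r)|\lesssim\kk(1+r)^q$, so
\[
\pi(\vr)=\sigma\br+\pi'(\br)(\vr-\br)+O\big(\kk u_0(\vr|\br)\big).
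\]
By \eqref{ext1}, $|D_th-D_th_+|\lesssim h_-$. Using $P=\sigma\br^2$, we get
\[
I=-\int\pi'(\br)\di v\,(\vr-\br)\,d\mu-\Big(\int a\br\,d\mu-\int a\br^2\,dx\Big)+O(\EE),\qquad a=\frac{D_th_+}{\br}+\sigma\di v.
\]
The function $a$ is Lipschitz. By \eqref{ext1} and \eqref{sigma} it satisfies $|a|\lesssim\sigma$. Therefore \eqref{comm2} gives
\begin{align*}
\int a\br\,d\mu-\int a\br^2\,dx&=\int a(\vr-\br)\,d\mu-\int a(f-\br)^2\,dx+O(\eps\AAA)\\
&=\int a(\vr-\br)\,d\mu+O(\EE+\eps).
\end{align*}
Since $\pi'(\br)+\sigma=p'(\br)/\br$, we conclude that
\[
I=-\int\frac Z{\br}\,(\vr-\br)\,d\mu+O(\EE+\eps).
\]
Finally, $|Z(\vr-\br)|\le\kk(\vr-\br)^2+Z^2/\kk$. This completes the proof of Theorem \ref{liqest}.\qed

\section{Convergence of the trajectories and the incompressible limit}\label{s6}
Suppose first that $(v,h)$ solves \eqref{EE} for a liquid with fixed $\kk$. Then $Z=0$ in $\DD_t$, and $Z^2\lesssim h_-$ outside by Lemma \ref{ext}(ii). By Theorem \ref{liqest}, \eqref{EEE} and Gronwall's lemma, for small $\eps$,
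\begin{equation}\label{compest}
\sup_{[0,T]}\EE\lesssim\EE(0)+\eps.
\end{equation}

Suppose next that $(v,h)$ solves \eqref{IE}. Then $v$ and $h$ do not depend on $\kk$, and $Z=D_th_+$ is bounded by Lemma \ref{ext}(iii). The same argument gives, uniformly in $\kk\ge1$,
\begin{equation}\label{incest}
\sup_{[0,T]}\EE\lesssim\EE(0)+\kk\eps+\frac1\kk.
\end{equation}

In all cases, $\dot X_i-\dot Y_i=w_i+v(t,X_i)-v(t,Y_i)$ and $X_i(0)=Y_i(0)$. Since $v$ is Lipschitz, Gronwall's lemma gives
\begin{equation}\label{traj}
\Err\lesssim\sup_{[0,T]}\Ek.
\end{equation}

\begin{rmk}
Suppose we add the artificial viscosity $-\sum_jm_jA_{ij}(\dot X_i-\dot X_j)$ to \eqref{SPH}. We assume that the $A_{ij}=A_{ji}$ are nonnegative symmetric matrices that vanish for $|X_i-X_j|>4\eps$, and that $|A_{ij}|\le\nu\eps^{-n-2}/(\vr_i+\vr_j)$. Put $w_{ij}=w_i-w_j$ and $v_{ij}=v(X_i)-v(X_j)$. The new term in $dE/dt$ is
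\[
-\frac12\sum_{i,j}m_im_j\,w_{ij}\cdot A_{ij}(w_{ij}+v_{ij})\le\frac18\sum_{i,j}m_im_j\,v_{ij}\cdot A_{ij}v_{ij}\lesssim\nu\sum|Q|\frac{m_Qm_{Q'}}{m_Q+m_{Q'}}\lesssim\nu,
\]
where the last sum is over pairs of neighbouring cubes that contain particles. Theorems \ref{T1}--\ref{T3} therefore hold for this scheme, with $C\nu$ added to the right sides.
\end{rmk}

\section{The energy of the initial data}\label{s7}
We now bound the energy of the data \eqref{data}. At $t=0$ we have $\Ek=0$ and $\int h_-\,d\mu=0$. Extend $\rho_0$ by zero. For $\phi=k$ or $\phi=K$, and $\delta\le\eps$,
\begin{equation}\label{quad}
|\phi_\eps*(\mu-\rho_0)(x)|\le\sum_i\int_{\Omega_i}|\phi_\eps(x-y_i)-\phi_\eps(x-y)|\rho_0(y)\,dy\lesssim\frac\delta\eps\sup_{B(x,3\eps)}\rho_0.
\end{equation}

\subsection{The gas}
Here $\rho_0=\br$. By \eqref{quad}, $\vr(x)\le(1+C\delta/\eps)\sup_{B(x,3\eps)}\br$. The function $u$ is increasing and homogeneous, and $u(\br)=h_+/\gamma$ is Lipschitz. Hence
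\[
u(\vr)\le u(\br)+C(\eps+\delta/\eps).
\]
Moreover,
\[
\int(u(\br)-h)\,d\mu=\int(u(\br)-h)\br\,dx+O(\delta)=-\int P\,dx+O(\delta).
\]
It follows that $E(0)\le C(\eps+\delta/\eps)$. Together with Theorem \ref{gasest} and \eqref{traj}, this proves Theorem \ref{T1}.\qed

\subsection{The liquid}
By \eqref{quad}, $f$ and $\vr$ are bounded, and they vanish at distance more than $2\eps$ from $\DD_0$. At points of $\DD_0$ at distance more than $3\eps$ from $\p\DD_0$, both equal $\rho_0+O(\eps+\delta/\eps)$. The layer of width $C\eps$ around $\p\DD_0$ has volume $O(\eps)$ and carries particle mass $O(\eps)$. By \eqref{semi},
\[
\JJ+\int(\vr-\rho_0)^2\,d\mu+\int_{\DD_0}(f-\rho_0)^2\,dx\lesssim\eps+\frac{\delta^2}{\eps^2}.
\]

In the compressible case $\br=\rho_0$ in $\DD_0$, so $\EE(0)\lesssim\kk(\eps+\delta^2/\eps^2)$. Theorem \ref{T2} follows from \eqref{compest} and \eqref{traj}.

In the incompressible case $\br=\rho_0+O(1/\kk)$ in $\DD_0$ by \eqref{sigma}, so $\EE(0)\lesssim\kk(\eps+\delta^2/\eps^2)+1/\kk$. Theorem \ref{T3} follows from \eqref{incest} and \eqref{traj}.\qed

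\appendix
\section{Appendix}
\noindent{\bf List of notations}
\begin{itemize}
\item $\eps$, $\delta$, $\kk$: the smoothing length, the particle spacing and the stiffness of the liquid.
\item $\mu$, $f=k_\eps*\mu$, $\vr=K_\eps*\mu$: the empirical measure and its two smoothings.
\item $\br=\rho(h_+)$, $P=p(\br)$, $\sigma=u'(\br)$: functions of the extended enthalpy.
\item $m_Q$, $M_Q$: the mean density of a cube, and its sum over the neighbours of the cube.
\item $\phi(r|c)$: the first order Taylor remainder of $\phi$ at $c$.
\item $B_L$: the ball of radius $L$ about the origin; $\jap{x}=(1+|x|^2)^{1/2}$.
\item $X\lesssim Y$: $X\le CY$ with $C$ independent of $\eps$, $\delta$ and the particles; $X\approx Y$: $X\lesssim Y\lesssim X$.
\end{itemize}

\end{document}
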